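\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\In}{\mathcal{I}}
\newcommand{\FL}{\mathcal{F}L}
\newcommand{\eps}{\varepsilon}
\newcommand{\dl}{\delta}
\newcommand{\dt}{\partial_t}
\newcommand{\ft}{\widehat}
\newcommand{\cj}{\overline}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

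\title[A deterministic local theory for the 4NLS]
{A deterministic local theory for the 4NLS\\ with white noise initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oh, Tzvetkov, and Wang proved that the renormalized cubic fourth order
nonlinear Schr\"odinger equation on the circle has global solutions with
white noise initial data, that these are the limits of the solutions with
mollified data, and that the white noise is invariant.
We give a short proof of these results.
One elementary trilinear estimate and one contraction argument solve the
equation locally for \emph{every} initial datum whose Fourier coefficients
grow more slowly than a small power of the frequency.
Probability enters only through the tail of a Gaussian variable
and Bourgain's invariant measure argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{White noise and dispersive equations on the circle}

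Let $\T=\R/2\pi\Z$, with the Lebesgue measure normalized to have mass one.
Let $\{g_n\}_{n\in\Z}$ be independent standard complex Gaussian variables
on a probability space $(\Omega,\mathcal F,P)$, so that
$P(|g_n|>\lambda)=e^{-\lambda^2}$.
The white noise measure $\mu$ is the law of
\begin{equation}\label{white}
u^\omega(x)=\sum_{n\in\Z}g_n(\omega)e^{inx}.
\end{equation}
Its formal density is a function of the $L^2$-norm, so one expects it to be
invariant under Hamiltonian equations which conserve this norm.
The difficulty is to construct the flow, because \eqref{white} belongs to
$H^s(\T)$ only for $s<-\frac12$.

For the KdV equation this was done by Quastel and Valk\'o \cite{QV} and by
Oh \cite{Oh}, using deterministic well-posedness results.
For the cubic fourth order Schr\"odinger equation it was done by
Oh, Tzvetkov, and Wang \cite{OTW}.
Their local theory is probabilistic. It uses a random gauge transform,
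random Fourier restriction norm spaces, and Wiener chaos estimates of all
orders.
We show that none of these tools is needed.
The only property of \eqref{white} that the local theory requires is the
slow growth of $|g_n|$.

\subsection{The cubic fourth order equation and a first form of the main result}

The equation in question, called 4NLS below, is
\begin{equation}\label{NLS1}
i\dt u=\partial_x^4u+|u|^2u,\qquad (x,t)\in\T\times\R .
\end{equation}
It is globally well-posed in $H^s(\T)$ for $s\ge0$, and it conserves the
$L^2$-norm \cite{OTz}.
Let $\theta$ be a bounded, compactly supported function on $\R$ which is
equal to one near $0$, for instance a bump function or a sharp cutoff.
Let $u_m$ be the smooth solution of \eqref{NLS1} with initial datum
\begin{equation}\label{moll}
u_{0,m}^\omega(x)=\sum_{n\in\Z}\theta(n/m)g_n(\omega)e^{inx}.
\end{equation}
Theorems \ref{THM:1}--\ref{THM:3} below are Theorems 1--3 of \cite{OTW}.

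\begin{maintheorem}\label{THM:1}
Almost surely, the functions
$\exp\big(2it\|u_m(t)\|_{L^2}^2\big)u_m(t)$
converge as $m\to\infty$ in $H^s(\T)$, for every $s<-\frac12$,
uniformly on bounded time intervals.
The limit $u$ is the same for all $\theta$.
For each $t\in\R$, the Fourier coefficients of $u(t)$ are independent
standard complex Gaussian variables.
\end{maintheorem}

\begin{remark}
It is asked in \cite[Remark 1.1]{OTW} whether more general regularizations
can be allowed.
Our proof applies to any smooth data which converge to $u^\omega$ in the
spaces $B_\eps$ defined in \eqref{B}.
This includes convolution with an arbitrary smooth approximate identity.
\end{remark}

\subsection{Renormalized equation}

If $u$ is a smooth solution of \eqref{NLS1}, then
$\exp\big(2it\|u(t)\|_{L^2}^2\big)u(t)$ solves
\begin{equation}\label{NLS2}
i\dt u=\partial_x^4u+\NN(u),\qquad
\NN(u)=\big(|u|^2-2\|u\|_{L^2}^2\big)u .
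\end{equation}
This renormalization goes back to Bourgain \cite{BO96}.
In the variables $a_n(t)=e^{itn^4}\ft u(n,t)$, equation \eqref{NLS2} reads
\begin{equation}\label{sys}
\dt a_n=i|a_n|^2a_n-iR_n(a),\qquad
R_n(a)=\sum_{\Gamma(n)}e^{-it\Phi}a_{n_1}\cj{a_{n_2}}a_{n_3},
\end{equation}
where $\Phi=n_1^4-n_2^4+n_3^4-n^4$ and
\[
\Gamma(n)=\big\{(n_1,n_2,n_3)\in\Z^3:\ n_1-n_2+n_3=n,\ \ n_1\ne n,\ \ n_3\ne n\big\}.
\]
We identify $u$ with the sequence $a=\{a_n\}_{n\in\Z}$ throughout.
Without the non-resonant term $R_n$, the solution with initial datum $f$
would be
\begin{equation}\label{Z}
Z(f)(x,t)=\sum_{n\in\Z}e^{i(nx-n^4t)}e^{it|\ft f(n)|^2}\ft f(n).
\end{equation}

Kwak \cite{Kwak} and Oh and Wang \cite{OW} proved that \eqref{NLS2} is
well-posed in $H^s(\T)$ for $s>-\frac13$.
For dispersion of order greater than five, the Sobolev theory of
Brun, Li, Liu, and Zine \cite{BLLZ} reaches the white noise.
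For the defocusing second order equation, a recent preprint of Deya
\cite{Deya} constructs a flow on the white noise by means of complete
integrability.
None of these results covers \eqref{NLS2} with the datum \eqref{white}.

\subsection{Statements of the well-posedness results}

Let $\jb{n}=(1+n^2)^{1/2}$. For a compact time interval $I$, set
\begin{equation}\label{Y}
\|a\|_{Y^{s,b}(I)}=\sup_{n\in\Z}\jb{n}^s\|a_n\|_{H^b(I)},
\qquad Y(I)=Y^{-\rho,\frac23}(I),\qquad \rho=\tfrac1{100}.
\end{equation}
Let $\pi_N$ be the projection onto the frequencies $|n|\le N$.
We will see that, for every $u\in Y(I)$, the limit
$\NN(u)=\lim_{N\to\infty}\NN(\pi_Nu)$ exists as a space-time distribution.
By a \emph{solution} of \eqref{NLS2} on an interval $J$ we mean a
distributional solution which belongs to $Y(I)$ for every compact
$I\subset J$.
As in \cite{OTW}, we consider the initial data
\begin{equation}\label{data}
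u_0^\omega(x)=\sum_{n\in\Z}\frac{g_n(\omega)}{\jb{n}^\alpha}e^{inx},
\qquad \alpha\ge0 .
\end{equation}

\begin{maintheorem}[Almost sure local well-posedness]\label{THM:2}
Let $\alpha\ge0$. There are $C,c>0$ such that, for every small $\dl>0$,
some event $\Omega_\dl$ satisfies the following.
\begin{itemize}
\item[(i)] $P(\Omega_\dl^c)<Ce^{-1/\dl^c}$.
\item[(ii)] For $\omega\in\Omega_\dl$, equation \eqref{NLS2} has exactly one
solution $u$ on $[-\dl,\dl]$ with $u(0)=u_0^\omega$, and
\[
u\in Z(u_0^\omega)+C([-\dl,\dl];L^2(\T))\subset C([-\dl,\dl];H^s(\T)).
\]
Here $s=0$ if $\alpha>\frac12$, and $s<\alpha-\frac12$ is arbitrary
if $\alpha\le\frac12$.
\end{itemize}
\end{maintheorem}

\begin{remark}
Uniqueness in \cite{OTW} holds in classes which depend on $\alpha$ and
$\omega$. We check in Subsection \ref{SUB:T2} that a solution in any of those
classes belongs to $Y$. Our uniqueness statement therefore contains theirs.
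\end{remark}

\begin{maintheorem}[Almost sure global well-posedness and invariance]\label{THM:3}
Let $\alpha=0$. For almost every $\omega$, equation \eqref{NLS2} has exactly
one solution $u$ on $\R$ with $u(0)=u_0^\omega$, and
\[
u\in Z(u_0^\omega)+C(\R;L^2(\T))\subset C(\R;H^s(\T))
\quad\text{for every } s<-\tfrac12 .
\]
The resulting flow preserves $\mu$.
\end{maintheorem}

\subsection{Outline of the argument}

For $0<\eps\le\frac1{400}$, consider the separable Banach space
\begin{equation}\label{B}
B=B_\eps=\Big\{f\in\mathcal D'(\T):\lim_{|n|\to\infty}\jb{n}^{-\eps}\ft f(n)=0\Big\},
\qquad \|f\|_B=\sup_{n}\jb{n}^{-\eps}|\ft f(n)| .
\end{equation}
It contains the data \eqref{data} almost surely, and
$L^2(\T)\subset B\subset H^s(\T)$ for $s<-\frac12-\eps$.
Our main step is a deterministic result which, to our knowledge, is new.

\begin{maintheorem}[Deterministic local well-posedness]\label{THM:4}
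There is $c_0>0$ with the following property.
Let $K\ge1$ and $\dl=c_0K^{-570}$.
If $u_0\in B$ and $\|u_0\|_B\le K$, then \eqref{NLS2} has exactly one
solution $u$ on $[-\dl,\dl]$ with $u(0)=u_0$.
It belongs to $Z(u_0)+C([-\dl,\dl];L^2(\T))$, and the map $u_0\mapsto u$
is continuous from this ball of $B$ to $C([-\dl,\dl];B)$.
\end{maintheorem}

The numerical exponents have not been optimized.
The proof rests on two observations.

First, $R_n(a)$ \emph{decays} like a power of $n$ in a negative Sobolev norm
in time, even if the $a_n$ grow slowly.
The reason is that $\sum_{\Gamma(n)}|\Phi|^{-p}$ converges for all
$p>\frac12$, while the oscillations $e^{-it\Phi}$ with different values of
$\Phi$ are almost orthogonal in time.
This orthogonality does the work that the independence of the $g_n$ does
in \cite{OTW}.

Second, \eqref{sys} gives
$|a_n|^2=|a_n(0)|^2+2\Im\int_0^t\cj{a_n}R_n(a)\,dt'$.
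Substituting this in the resonant term produces an \emph{equivalent} equation
in which every nonlinear term contains a factor $R_n(a)$.
All other factors, including the phases $e^{\pm it|a_n(0)|^2}$, cost only
small powers of $\jb{n}$, and the decay of $R_n(a)$ absorbs them.

The substitution is not ours. It is due to Takaoka and Tsutsumi \cite{TT}
for the modified KdV equation (see also \cite{NTT}), and it gives the
partially iterated Duhamel formula of \cite[Section 4]{OTW}.
There it is used in one direction, and solutions of the original equation are
obtained through smooth approximations.
The spaces \eqref{Y} are Fourier--Lebesgue versions of the spaces of Bourgain
\cite{BO93}.
Working in the Fourier--Lebesgue scale and counting divisors follows
Christ \cite{Christ} and Gr\"unrock and Herr \cite{GH}, who treated the second
order equation with Fourier coefficients in $\ell^p$, $p<\infty$.
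See also \cite{FOW}, and Robert \cite{Robert}, who reached $p=\infty$ for
roughly modulated dispersion.
These spaces do not contain the white noise.
What we add is a smoothing estimate which allows growing coefficients
(Proposition \ref{PROP:tri}), and the observation that it suffices for the
whole local theory.
The passage to global solutions is Bourgain's argument \cite{BO94}, in a form
close to that of \cite{BT}.

\subsection{Organization of the paper}

Section \ref{SEC:prelim} recalls standard facts.
In Section \ref{SEC:local} we state the trilinear estimate and prove
Theorems \ref{THM:4} and \ref{THM:2}.
Theorems \ref{THM:3} and \ref{THM:1} are proved in Section \ref{SEC:global},
and the trilinear estimate in Section \ref{SEC:tri}.
No result of \cite{OTW} is used.

\section{Notations and preliminaries}\label{SEC:prelim}

We write $X\les X'$ for $X\le CX'$, where $C$ may depend on the exponents
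involved. Unless stated otherwise, $\eps\in(0,\frac1{400}]$ is fixed.
In particular $4\eps\le\rho$.

\subsection{Deterministic tools}

The space $H^s(I)$ consists of the restrictions to $I$ of elements of
$H^s(\R)$, with the quotient norm.
This norm does not increase when $I$ shrinks.
By a partition of unity, a sequence which belongs to $Y$ on each of finitely
many overlapping intervals belongs to $Y$ on their union.

\begin{lemma}\label{LEM:Sob}
Let $\frac12<b\le1$, and let $I$ be a compact interval.
\begin{itemize}
\item[(i)] $H^b(I)$ embeds in $C(I)$, and
$\|fh\|_{H^s(I)}\les\|f\|_{H^b(I)}\|h\|_{H^s(I)}$ for $|s|\le b$,
with constants independent of $I$.
If $f,h\in H^b(I)$, then $\dt(fh)=h\dt f+f\dt h$ in $H^{b-1}(I)$.
\item[(ii)] If $0\in I\subset[-T,T]$ and $0\le\beta\le1-b$, then
\[
\Big\|\int_0^tF\,dt'\Big\|_{H^b(I)}\le C_T|I|^{1-b-\beta}\|F\|_{H^{-\beta}(I)} .
\]
\item[(iii)] If $I\subset[-T,T]$, the map $\lambda\mapsto e^{i\lambda t}$ is
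continuous from $\R$ to $H^1(I)$, and
$\|e^{i\lambda t}\|_{H^1(I)}\le C_T\jb{\lambda}$.
\end{itemize}
\end{lemma}

The estimate in (i) is the algebra property of $H^b(\R)$, extended by duality
and interpolation, and the product rule follows by density.
Part (ii) is the usual linear estimate of the Fourier restriction norm method
\cite[Lemma 2.1]{GTV}, combined with a dilation if $|I|>1$.
Part (iii) is seen by multiplying by a fixed cutoff.

We also use the divisor bound \cite[Theorem 315]{HW}: for every $\kappa>0$,
an integer $\nu\neq0$ has $O_\kappa(|\nu|^\kappa)$ divisors.

\subsection{A probabilistic estimate}

For any $\eps>0$ and $K\ge1$, we have
$K^2\jb{n}^{2\eps}\ge K^2+\jb{n}^{2\eps}-1$. Hence
\begin{equation}\label{tail}
P\Big(\sup_n\jb{n}^{-\eps}|g_n|>K\Big)
\le\sum_{n\in\Z}e^{-K^2\jb{n}^{2\eps}}\le C_\eps e^{-K^2}.
\end{equation}
So, almost surely, $u_0^\omega\in B_\eps$ for all $\eps$.
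We regard $\mu$ as a Borel measure on $B$.
Since $B$ is separable, its Borel sets are generated by the Fourier
coefficients.

\section{Local theory}\label{SEC:local}

\subsection{The nonlinear estimate}

We treat \eqref{sys} together with its truncations.
For $N\in\N\cup\{\infty\}$, let
\begin{equation}\label{RN}
R_n^N(a^1,a^2,a^3)=\sum_{\substack{\Gamma(n)\\ |n|,|n_1|,|n_2|,|n_3|\le N}}
e^{-it\Phi}a^1_{n_1}\cj{a^2_{n_2}}a^3_{n_3},
\end{equation}
and write $R^N(a)=R^N(a,a,a)$. Thus $R^\infty=R$.

\begin{proposition}\label{PROP:tri}
Let $\frac12<b\le1$, $\frac14<\beta<\frac12$, $r>0$, and $\sigma\ge0$ satisfy
\begin{equation}\label{cond}
\sigma+8r<\min(4b-2,\,4\beta-1).
\end{equation}
If $a^1,a^2,a^3\in Y^{-r,b}(I)$, then the series \eqref{RN} converges
unconditionally in $H^{-\beta}(I)$, and
\[
\|R^N(a^1,a^2,a^3)\|_{Y^{\sigma,-\beta}(I)}\les\prod_{j=1}^3\|a^j\|_{Y^{-r,b}(I)},
\]
uniformly in $I$ and in $N\le\infty$.
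\end{proposition}

The proof is in Section \ref{SEC:tri}.
Taking $b=\frac23$ and $r=\rho$, we obtain
\begin{equation}\label{Rbound}
\|R_n^N(a)\|_{H^{-\beta}(I)}\les\jb{n}^{1-4\beta+9\rho}\|a\|_{Y(I)}^3,
\qquad \tfrac3{10}\le\beta\le\tfrac5{12},
\end{equation}
and $R_n^N(a)\to R_n(a)$ in $H^{-\beta}(I)$ for each $n$ as $N\to\infty$.
In particular, for $u\in Y(I)$, the functions $\NN(\pi_Nu)$ converge as
distributions, and \eqref{NLS2} is equivalent to \eqref{sys}.

From now on we study the system
\begin{equation}\label{sysN}
\dt a_n=i|a_n|^2a_n-iR_n^N(a),\qquad a_n(0)=\phi_n:=\ft{u_0}(n),
\end{equation}
with $u_0\in B$ and $N\le\infty$.
As before, solutions are required to lie in $Y$ on compact intervals.
In terms of $u$, the system is autonomous, and time translations preserve the
$Y$-norms. We may therefore move the initial time freely.

\subsection{An equivalent Duhamel formulation}

Let $0\in I$. Set $e_n(t)=e^{it|\phi_n|^2}$ and $z_n=e_n\phi_n$, so that the
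sequence $z$ represents $Z(u_0)$. For $a\in Y(I)$, define
\begin{equation}\label{I}
\EE_n(a)=2\Im\int_0^t\cj{a_n}\,R_n^N(a)\,dt',\qquad
\In_n(a)=ie_n\int_0^t\cj{e_n}\,\big(\EE_n(a)a_n-R_n^N(a)\big)\,dt' .
\end{equation}
These are continuous functions of $t$, by \eqref{Rbound} and
Lemma \ref{LEM:Sob}.

\begin{lemma}\label{LEM:equiv}
A sequence $a\in Y(I)$ solves \eqref{sysN} if and only if $a=z+\In(a)$.
\end{lemma}

\begin{proof}
Multiplying by $\cj{e_n}$ and differentiating, we see that $a=z+\In(a)$ is
equivalent to
\begin{equation}\label{sysE}
\dt a_n=i\big(|\phi_n|^2+\EE_n(a)\big)a_n-iR_n^N(a),\qquad a_n(0)=\phi_n .
\end{equation}
Both \eqref{sysN} and \eqref{sysE} have the form
$\dt a_n=iV_na_n-iR_n^N(a)$ with $V_n$ continuous and \emph{real}.
In either case, the product rule of Lemma \ref{LEM:Sob}\,(i) gives
\[
\dt|a_n|^2=2\Re\big(\cj{a_n}\,\dt a_n\big)=2\Im\big(\cj{a_n}\,R_n^N(a)\big).
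\]
Hence each of the two equations implies $|a_n|^2=|\phi_n|^2+\EE_n(a)$,
and therefore implies the other.
\end{proof}

\begin{lemma}\label{LEM:est}
Let $0\in I\subset[-T,T]$ and $K,M\ge1$.
Suppose that $\|u_0\|_B\le K$ and $\|a\|_{Y(I)},\|a'\|_{Y(I)}\le M$.
Then, with constants which depend on $T$ but not on $I$, $K$, $M$, or $N$,
\begin{align}
\|z\|_{Y^{-3\eps,\frac23}(I)}&\les K^3,\label{e0}\\
\|\In(a)\|_{Y^{0,\frac23}(I)}&\les|I|^{\frac1{30}}K^4M^5,\label{e1}\\
\|\In(a)-\In(a')\|_{Y^{0,\frac23}(I)}&\les|I|^{\frac1{30}}K^4M^4\|a-a'\|_{Y(I)},\label{e2}\\
\sup_{t\in I}|\In_n(a)(t)|&\les K^4M^5\jb{n}^{-0.54}.\label{e3}
\end{align}
\end{lemma}

\begin{proof}
We use Lemma \ref{LEM:Sob} at each step.
First, $\|e_n\|_{H^1(I)}\les K^2\jb{n}^{2\eps}$, which gives \eqref{e0}.
Next, let $\frac3{10}\le\beta\le\frac5{12}$.
Multiplication by $a_n$ or $\cj{a_n}$ has norm $\les M\jb{n}^\rho$ on
$H^{-\beta}(I)$, so \eqref{Rbound} yields
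\begin{align*}
\|\EE_n(a)\|_{H^{1-\beta}(I)}&\les M^4\jb{n}^{1-4\beta+10\rho},\\
\|\EE_n(a)a_n-R_n^N(a)\|_{H^{-\beta}(I)}&\les M^5\jb{n}^{1-4\beta+11\rho}.
\end{align*}
The factors $e_n$ and $\cj{e_n}$ in \eqref{I} together cost
$K^4\jb{n}^{4\eps}\le K^4\jb{n}^\rho$. Thus
\[
\|\In_n(a)\|_{H^b(I)}\les|I|^{1-b-\beta}K^4M^5\jb{n}^{1-4\beta+12\rho},
\qquad \tfrac12<b\le1-\beta .
\]
The choice $(\beta,b)=(\frac3{10},\frac23)$ gives \eqref{e1}, and the choice
$(\beta,b)=(\frac5{12},\frac7{12})$ gives \eqref{e3}.
Finally, $\In$ comes from a trilinear and a quintilinear map over $\R$, and
the bounds above hold with distinct arguments. This gives \eqref{e2}.
\end{proof}

\subsection{Proof of Theorem \ref{THM:4}}

The theorem is the case $N=\infty$ of the next two propositions.

\begin{proposition}\label{PROP:uniq}
Let $u_0\in B$ and $N\le\infty$. On any interval $J\ni0$, the problem
\eqref{sysN} has at most one solution $u$, and
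\[
u\in Z(u_0)+C(J;L^2(\T))\subset C(J;B).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{LEM:equiv} and \eqref{e3}, the continuous functions $a_n-z_n$
are $O(\jb{n}^{-0.54})$ on each compact subinterval of $J$.
This bound is square summable, so $u-Z(u_0)\in C(J;L^2)$.
Also $Z(u_0)\in C(\R;B)$, because its Fourier coefficients are continuous
and have constant modulus.

The set of times at which two solutions $a,a'$ agree is closed in $J$.
Take such a time as the origin.
On a short enough interval $I$ around it, Lemma \ref{LEM:equiv} and
\eqref{e2} give $\|a-a'\|_{Y(I)}\le\frac12\|a-a'\|_{Y(I)}$.
So the set is also open, and it equals $J$.
\end{proof}

\begin{proposition}\label{PROP:exist}
There is $c_0>0$ such that the following holds for all $K\ge1$, with
$\dl=\dl(K)=c_0K^{-570}$ and $I=[-\dl,\dl]$.
\begin{itemize}
\item[(i)] If $\|u_0\|_B\le K$ and $N\le\infty$, then \eqref{sysN} has a
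solution $u$ on $I$, and $\|u\|_{C(I;B)}\le K+1$.
\item[(ii)] Let $u_0^k\to u_0$ in $B$, with $\|u_0^k\|_B\le K$, and let
$N_k\to\infty$, the value $N_k=\infty$ being allowed.
Then the solutions $u^k$ associated with $(u_0^k,N_k)$ converge in $C(I;B)$
to the solution $u$ associated with $(u_0,\infty)$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Apply Lemma \ref{LEM:est} with $T=1$ and $M=C_0K^3+1$, where $C_0$ is the
constant in \eqref{e0}.
Then $|I|^{1/30}K^4M^5\les\dl^{1/30}K^{19}=c_0^{1/30}$.
For small $c_0$, the map $\Lambda(a)=z+\In(a)$ is therefore a
$\frac12$-contraction of the closed ball of radius $M$ in $Y(I)$, and on
this ball
\begin{equation}\label{extra}
\|\Lambda(a)\|_{Y^{-3\eps,\frac23}(I)}\le M,\qquad
\sup_{t\in I}|\Lambda(a)_n(t)|\le|\phi_n|+1 .
\end{equation}
By Lemma \ref{LEM:equiv}, the fixed point is a solution.
The second bound in \eqref{extra} gives $\|u\|_{C(I;B)}\le K+1$.

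(ii) Let $\Lambda_k$ and $\Lambda$ be the maps associated with $(u_0^k,N_k)$
and $(u_0,\infty)$, with fixed points $a^k$ and $a$.
They are $\frac12$-contractions of the same ball, so
\[
\|a^k-a\|_{Y(I)}\le2\|\Lambda_k(a)-\Lambda(a)\|_{Y(I)} .
\]
For each $n$, we have $\ft{u_0^k}(n)\to\phi_n$ and $R_n^{N_k}(a)\to R_n(a)$
in $H^{-3/10}(I)$.
By Lemma \ref{LEM:Sob}, $\Lambda_k(a)_n\to\Lambda(a)_n$ in $H^{2/3}(I)$.
Since $3\eps<\rho$, the first bound in \eqref{extra} turns this into
convergence in $Y(I)$.
Hence $a_n^k\to a_n$ uniformly on $I$ for each $n$.
By the second bound in \eqref{extra} and the convergence of $u_0^k$ in $B$,
we have $\jb{n}^{-\eps}|a_n^k(t)|\to0$ as $|n|\to\infty$, uniformly in $k$
and $t$. Therefore $u^k\to u$ in $C(I;B)$.
\end{proof}

\subsection{Proof of Theorem \ref{THM:2}}\label{SUB:T2}

Given a small $\dl>0$, let $K=(c_0/\dl)^{1/570}$ and
\[
\Omega_\dl=\Big\{\sup_n\jb{n}^{-\eps}|g_n|\le K\Big\}\cap
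\big\{g_n=O(\jb{n}^r)\text{ for every }r>0\big\}.
\]
By \eqref{tail}, $P(\Omega_\dl^c)\les e^{-K^2}$, which gives (i).
On $\Omega_\dl$ we have $u_0^\omega\in B$ and $\|u_0^\omega\|_B\le K$, so
Theorem \ref{THM:4} applies.
Moreover, $u_0^\omega\in H^s(\T)$ for $s<\alpha-\frac12$, and hence
$Z(u_0^\omega)\in C(\R;H^s(\T))$ by dominated convergence.
This proves (ii). \qed

\medskip

We now compare uniqueness classes.

\begin{lemma}\label{LEM:class}
Let $u$ satisfy \eqref{NLS2} in the sense of distributions on a compact
interval $I\ni0$. Then $u$ is a solution in our sense in each of the
following cases.
\begin{itemize}
\item[(i)] $u\in C(I;H^{1/6}(\T))$, and $\NN(u)$ has its pointwise meaning.
\item[(ii)] For some $b\in(\frac12,1]$ we have $u\in Y^{-r,b}(I)$ for all
$r>0$, and $\NN(u)=\lim\NN(\pi_Nu)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $H^{1/6}(\T)\subset L^3(\T)$, we have $\NN(\pi_Nu)\to\NN(u)$ in
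$C(I;L^1)$. Also $|\dt a_n|\le\|\NN(u)\|_{L^1}$, so
$a\in Y^{0,1}(I)\subset Y(I)$.

(ii) Take $r$ small. By Proposition \ref{PROP:tri} with
$(\sigma,\beta)=(0,\frac3{10})$, the limit defining $\NN(u)$ exists and the
right-hand side of \eqref{sys} lies in $Y^{-3r,-3/10}(I)$.
Lemma \ref{LEM:Sob}\,(ii) then gives $a\in Y^{-3r,2/3}(I)\subset Y(I)$.
\end{proof}

Apart from $C(I;H^{1/6})$, the uniqueness classes of \cite{OTW} consist of
sequences of the form $a_n=z_n+v_n$ or $a_n=z_n+e_nv_n$, where
$\sum_n\|v_n\|_{H^b(I)}^2<\infty$ for some $b>\frac12$.
On $\Omega_\dl$, these fall under case (ii) by Lemma \ref{LEM:Sob}.

\section{Global well-posedness and invariance of the white noise}\label{SEC:global}

\subsection{The truncated flow}

Let $N<\infty$. For each $L\ge N$, the coefficients $w_n=\ft u(n,t)$,
$|n|\le L$, of a solution of \eqref{sysN} satisfy the closed system
$i\dt w_n=\partial H/\partial\cj{w_n}$, where
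\[
H=\sum_{|n|\le L}\Big(n^4|w_n|^2-\frac12|w_n|^4\Big)
+\frac12\sum_{|n|\le N}\ \sum_{\substack{\Gamma(n)\\|n_1|,|n_2|,|n_3|\le N}}
w_{n_1}\cj{w_{n_2}}w_{n_3}\cj{w_n}.
\]
The function $H$ is real and invariant under $w\mapsto e^{i\gamma}w$,
$\gamma\in\R$, so $\sum_{|n|\le L}|w_n|^2$ is conserved.
The flow of this system is therefore global.
By Liouville's theorem, it preserves the measure with density
$\exp(-\sum_{|n|\le L}|w_n|^2)$.
Since $a_n=z_n$ for $|n|>N$, the sequence $a$ obtained in this way lies in $Y$
on compact intervals.
Thus \eqref{sysN} defines a global flow $\Theta_N(t)$ on $B$, and
$\Theta_N(t)$ preserves $\mu$.

\begin{lemma}\label{LEM:stab}
Let $u_0^k\to u_0$ in $B$ and $N_k\to\infty$, with $N_k=\infty$ allowed.
Let $u^k$ and $u$ be the maximal solutions of \eqref{sysN} associated with
$(u_0^k,N_k)$ and $(u_0,\infty)$. Let $T>0$, and assume that either
\begin{itemize}
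\item[(a)] $u$ exists on $[-T,T]$, or
\item[(b)] the $u^k$ exist on $[-T,T]$ and are bounded in $C([-T,T];B)$.
\end{itemize}
Then $u$, and $u^k$ for large $k$, exist on $[-T,T]$, and $u^k\to u$ in
$C([-T,T];B)$.
\end{lemma}

\begin{proof}
Let $K-1$ be a bound in $C([-T,T];B)$ for $u$ in case (a), and for the $u^k$
in case (b). Let $\dl=\dl(K)$.
Suppose that $u^k(t_0)\to u(t_0)$ in $B$ at some $t_0\in[-T,T]$.
In both cases, $\|u(t_0)\|_B\le K$ and $\|u^k(t_0)\|_B\le K$ for large $k$.
Propositions \ref{PROP:uniq} and \ref{PROP:exist} then extend the solutions
and the convergence to $[t_0-\dl,t_0+\dl]$.
Apply this successively at $t_0=0,\pm\dl,\pm2\dl,\dots$.
\end{proof}

\subsection{Almost sure global well-posedness}

Fix $T\in\N$ and set
\[
A_N(u_0)=\sup_{|t|\le T}\|\Theta_N(t)u_0\|_B .
\]
Let $K\ge1$ and $\dl=\dl(K)$.
If $\|\Theta_N(j\dl)u_0\|_B\le K$ for all integers $j$ with $|j|\le T/\dl$,
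then $A_N(u_0)\le K+1$ by Proposition \ref{PROP:exist}\,(i).
The invariance of $\mu$ under $\Theta_N$ and \eqref{tail} therefore give
\[
\mu(A_N>K+1)\les TK^{570}e^{-K^2},
\]
uniformly in $N$.
By Fatou's lemma, the same bound holds for $\mu(\liminf_NA_N=\infty)$.
Letting $K\to\infty$, we find that $A_N(u_0)$ is bounded along a subsequence
for $\mu$-almost every $u_0$.
For such $u_0$, Lemma \ref{LEM:stab}\,(b) shows that the solution of
\eqref{NLS2} exists on $[-T,T]$.

The set $\Sigma_T$ of all $u_0\in B$ whose solution exists on $[-T,T]$ is open,
by Lemma \ref{LEM:stab}\,(a), and we have shown that it has full measure.
So $\Sigma=\bigcap_{T\in\N}\Sigma_T$ is a Borel set with $\mu(\Sigma)=1$.
For $u_0\in\Sigma$, the solution is global.
By Proposition \ref{PROP:uniq}, it is unique and lies in
$Z(u_0)+C(\R;L^2(\T))$.
As in Subsection \ref{SUB:T2}, for $u_0=u^\omega$ this class is almost surely
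contained in $C(\R;H^s(\T))$ for all $s<-\frac12$.

\subsection{Invariance of the white noise}

By uniqueness, the solution maps $\Theta(t)$ of \eqref{NLS2} form a group
acting on $\Sigma$.
By Lemma \ref{LEM:stab}\,(a), they are continuous, and
$\Theta_N(t)u_0\to\Theta(t)u_0$ in $B$ for all $u_0\in\Sigma$ and $t\in\R$.
If $F$ is bounded and continuous on $B$, dominated convergence gives
\[
\int F\circ\Theta(t)\,d\mu=\lim_{N\to\infty}\int F\circ\Theta_N(t)\,d\mu=\int F\,d\mu .
\]
Hence $\Theta(t)$ preserves $\mu$, and Theorem \ref{THM:3} is proved. \qed

\subsection{Proof of Theorem \ref{THM:1}}

For almost every $\omega$, the datum $u^\omega$ lies in every $B_\eps$ and has
a global solution $u$. Fix such an $\omega$.
Given $s<-\frac12$, choose $\eps$ so that $B=B_\eps\subset H^s(\T)$.
The notion of solution does not involve $\eps$, so $u$ does not depend on
this choice.

Since $\theta$ is bounded and equal to one near $0$, the data \eqref{moll}
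converge to $u^\omega$ in $B$.
The smooth function $\exp\big(2it\|u_m(t)\|_{L^2}^2\big)u_m(t)$ solves
\eqref{NLS2} with datum $u_{0,m}^\omega$, and it is a solution in our sense by
Lemma \ref{LEM:class}\,(i).
By Lemma \ref{LEM:stab}\,(a), with all $N_k=\infty$, it converges to $u$ in
$C([-T,T];B)\subset C([-T,T];H^s(\T))$ for every $T$.
The limit $u$ was defined without reference to $\theta$, and $u(t)$ has law
$\mu$ by Theorem \ref{THM:3}. \qed

\section{Proof of the nonlinear estimate}\label{SEC:tri}

It remains to prove Proposition \ref{PROP:tri}.

\subsection{Counting and orthogonality}

\begin{lemma}\label{LEM:count}
The function $\Phi$ does not vanish on $\Gamma(n)$, and the following bounds
hold uniformly in $n$.
\begin{itemize}
\item[(i)] $\jb{n_1}\jb{n_2}\jb{n_3}\les|\Phi|^{3/2}$ on $\Gamma(n)$.
\item[(ii)] For every $\kappa>0$, a value $\nu$ is taken by $\Phi$ at most
$O_\kappa(|\nu|^\kappa)$ times on $\Gamma(n)$.
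\item[(iii)] If $p\le1$ and $0\le\gamma<4p-2$, then
$\sum_{\Gamma(n)}|\Phi|^{-p}\les\jb{n}^{-\gamma}$.
\end{itemize}
\end{lemma}

\begin{proof}
Parametrize $\Gamma(n)$ by $(n_1,n_2,n_3)=(n+k,\,n+k+l,\,n+l)$, where $k$ and
$l$ are non-zero integers. Expanding gives the factorization (compare
\cite{OTz})
\[
\Phi=-klQ,\qquad Q=k^2+l^2+3(2n+k+l)^2 .
\]
The quadratic form $Q$ is positive definite in $(n,k,l)$, and $kl\ne0$. Hence
\[
Q\ges\jb{n}^2+\jb{n_1}^2+\jb{n_2}^2+\jb{n_3}^2+|kl| .
\]
This gives (i).
If $\Phi=\nu$, then $k$ and $l$ divide $\nu$, so (ii) follows from the divisor
bound. For (iii), note that $\gamma/2<2p-1\le p$. Thus
\[
|\Phi|^p=|kl|^p\,Q^{\gamma/2}\,Q^{p-\gamma/2}\ges\jb{n}^\gamma|kl|^{2p-\gamma/2}.
\]
Since $2p-\gamma/2>1$, we can sum in $k$ and $l$.
\end{proof}

\begin{lemma}\label{LEM:orth}
Let $b>\frac12$ and $\beta\ge0$.
For any finite family of functions $f_\nu\in H^b(\R)$ indexed by non-zero
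integers,
\[
\Big\|\sum_\nu e^{-i\nu t}f_\nu\Big\|_{H^{-\beta}(\R)}
\les\Big(\sum_\nu|\nu|^{-2\beta}\|f_\nu\|_{H^b}^2\Big)^{\frac12}
+\sum_\nu|\nu|^{-b}\|f_\nu\|_{H^b}.
\]
\end{lemma}

\begin{proof}
Let $h_\nu$ be the part of $f_\nu$ with frequencies $|\tau|\le|\nu|/2$.
Then $\|f_\nu-h_\nu\|_{L^2}\les|\nu|^{-b}\|f_\nu\|_{H^b}$, so these differences
contribute at most the second term.
The Fourier transform of $e^{-i\nu t}h_\nu$ is $\ft{h_\nu}(\tau+\nu)$, which is
supported in $|\tau|\ge|\nu|/2$.
By the Cauchy--Schwarz inequality,
\[
\jb{\tau}^{-2\beta}\Big|\sum_\nu\ft{h_\nu}(\tau+\nu)\Big|^2
\les\Big(\sum_{\nu\in\Z}\jb{\tau+\nu}^{-2b}\Big)
\sum_\nu|\nu|^{-2\beta}\jb{\tau+\nu}^{2b}|\ft{f_\nu}(\tau+\nu)|^2 .
\]
The first factor on the right is bounded, since $2b>1$.
Integrating in $\tau$ gives the first term.
\end{proof}

\subsection{Proof of Proposition \ref{PROP:tri}}

We may assume that $\|a^j\|_{Y^{-r,b}(I)}=1$ for $j=1,2,3$.
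Extend each $a^j_n$ to $\R$ so that $\|a_n^j\|_{H^b(\R)}\le2\jb{n}^r$.
Fix $n$ and a finite set $S\subset\Gamma(n)$.
For $\nu\in\Phi(S)$, let
\[
f_\nu=\sum_{S\cap\{\Phi=\nu\}}a^1_{n_1}\cj{a^2_{n_2}}a^3_{n_3}.
\]
Since $H^b(\R)$ is an algebra, Lemma \ref{LEM:count}\,(i) and (ii) give
$\|f_\nu\|_{H^b}\les|\nu|^{3r/2}|\nu|^{r/2}=|\nu|^{2r}$.
By Lemma \ref{LEM:orth},
\begin{equation}\label{last}
\Big\|\sum_Se^{-it\Phi}a^1_{n_1}\cj{a^2_{n_2}}a^3_{n_3}\Big\|_{H^{-\beta}(\R)}
\les\Big(\sum_S|\Phi|^{-(2\beta-4r)}\Big)^{\frac12}+\sum_S|\Phi|^{-(b-2r)} .
\end{equation}
Condition \eqref{cond} allows us to apply Lemma \ref{LEM:count}\,(iii) with
$(p,\gamma)=(2\beta-4r,2\sigma)$ and with $(p,\gamma)=(b-2r,\sigma)$.
So the right-hand side of \eqref{last} is $\les\jb{n}^{-\sigma}$, uniformly
in $S$.
Both series on the right converge over all of $\Gamma(n)$, so \eqref{last} also
gives the Cauchy criterion for unconditional convergence.
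Restricting to $I$ completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{BO93}
J.~Bourgain,
\emph{Fourier transform restriction phenomena for certain lattice subsets and
applications to nonlinear evolution equations. I. Schr\"odinger equations},
Geom. Funct. Anal. 3 (1993), 107--156.

\bibitem{BO94}
J.~Bourgain,
\emph{Periodic nonlinear Schr\"odinger equation and invariant measures},
Comm. Math. Phys. 166 (1994), 1--26.

\bibitem{BO96}
J.~Bourgain,
\emph{Invariant measures for the 2D-defocusing nonlinear Schr\"odinger equation},
Comm. Math. Phys. 176 (1996), 421--445.

\bibitem{BLLZ}
E.~Brun, G.~Li, R.~Liu, Y.~Zine,
\emph{Global well-posedness of one-dimensional cubic fractional nonlinear
Schr\"odinger equations in negative Sobolev spaces},
arXiv:2311.13370.

\bibitem{BT}
N.~Burq, N.~Tzvetkov,
\emph{Random data Cauchy theory for supercritical wave equations. II. A global
existence result},
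Invent. Math. 173 (2008), 477--496.

\bibitem{Christ}
M.~Christ,
\emph{Power series solution of a nonlinear Schr\"odinger equation},
in: Mathematical aspects of nonlinear dispersive equations,
Ann. of Math. Stud. 163, Princeton Univ. Press, 2007, 131--155.

\bibitem{Deya}
A.~Deya,
\emph{Cubic NLS on the circle with white-noise initial data: a strong solution},
arXiv:2612.12903.

\bibitem{FOW}
J.~Forlano, T.~Oh, Y.~Wang,
\emph{Stochastic nonlinear Schr\"odinger equation with almost space-time white noise},
J. Aust. Math. Soc. 109 (2020), 44--67.

\bibitem{GTV}
J.~Ginibre, Y.~Tsutsumi, G.~Velo,
\emph{On the Cauchy problem for the Zakharov system},
J. Funct. Anal. 151 (1997), 384--436.

\bibitem{GH}
A.~Gr\"unrock, S.~Herr,
\emph{Low regularity local well-posedness of the derivative nonlinear
Schr\"odinger equation with periodic initial data},
SIAM J. Math. Anal. 39 (2008), 1890--1920.

\bibitem{HW}
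G.~H.~Hardy, E.~M.~Wright,
\emph{An introduction to the theory of numbers},
6th ed., Oxford Univ. Press, 2008.

\bibitem{Kwak}
C.~Kwak,
\emph{Periodic fourth-order cubic NLS: local well-posedness and non-squeezing property},
J. Math. Anal. Appl. 461 (2018), 1327--1364.

\bibitem{NTT}
K.~Nakanishi, H.~Takaoka, Y.~Tsutsumi,
\emph{Local well-posedness in low regularity of the mKdV equation with periodic
boundary condition},
Discrete Contin. Dyn. Syst. 28 (2010), 1635--1654.

\bibitem{Oh}
T.~Oh,
\emph{Invariance of the white noise for KdV},
Comm. Math. Phys. 292 (2009), 217--236.

\bibitem{OTz}
T.~Oh, N.~Tzvetkov,
\emph{Quasi-invariant Gaussian measures for the cubic fourth order nonlinear
Schr\"odinger equation},
Probab. Theory Related Fields 169 (2017), 1121--1168.

\bibitem{OTW}
T.~Oh, N.~Tzvetkov, Y.~Wang,
\emph{Solving the 4NLS with white noise initial data},
Forum Math. Sigma 8 (2020), e48; arXiv:1902.06169.

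\bibitem{OW}
T.~Oh, Y.~Wang,
\emph{Global well-posedness of the periodic cubic fourth order NLS in negative
Sobolev spaces},
Forum Math. Sigma 6 (2018), e5.

\bibitem{QV}
J.~Quastel, B.~Valk\'o,
\emph{KdV preserves white noise},
Comm. Math. Phys. 277 (2008), 707--714.

\bibitem{Robert}
T.~Robert,
\emph{Remarks on nonlinear dispersive PDEs with rough dispersion management},
arXiv:2410.23038.

\bibitem{TT}
H.~Takaoka, Y.~Tsutsumi,
\emph{Well-posedness of the Cauchy problem for the modified KdV equation with
periodic boundary condition},
Int. Math. Res. Not. 2004, no.~56, 3009--3040.

\end{thebibliography}

\end{document}
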